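# Equal Arms Make the Wilcoxon Test Valid under the Mann–Whitney Weak Null

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider testing that the finite-population Mann–Whitney effect equals $1/2$ in a completely randomized experiment. In the two-sample model the Wilcoxon test is invalid for the corresponding hypothesis even when the sample sizes agree, and studentization is the usual remedy. We show that under randomization alone, equal arms suffice. For every table of potential outcomes and every comparison rule with values in $[0,1]$, the variance of the Mann–Whitney statistic is at most its tabulated null variance. The ordinary test, with midranks for ties, has size at most $\alpha+O(n^{-1/3})$, uniformly over tables that are not almost constant. An explicit enlargement of the critical value gives tests and confidence intervals that are valid at every sample size. Both qualifications are needed: no fixed multiple of the Wilcoxon $p$-value is valid at all levels, and the test is asymptotically invalid at every unequal allocation. For unequal arms, we prove a finite-sample guarantee under stochastic dominance of the marginal distributions.

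## 1 Introduction

The rank-sum test of Wilcoxon and of Mann and Whitney [Wil45, MW47] is a standard analysis for experiments with ordinal or skewed outcomes. Its statistic counts how often a treated unit does better than a control unit. The win ratio and the net benefit [Buy10, PACW12] extend this count to composite outcomes.

Suppose an experiment has $n$ units with fixed potential outcomes $Y_i(1),Y_i(0)$. Unit $i$ receives treatment $A_i\in\{0,1\}$, and we observe $Y_i(A_i)$. Let $\psi(x,y)=\mathbf 1\{x>y\}+\frac12\mathbf 1\{x=y\}$. The normalized Mann–Whitney statistic is unbiased for

$$
\theta=\frac1{n(n-1)}\sum_{i\ne j}\psi\big(Y_i(1),Y_j(0)\big),
$$

the finite-population Mann–Whitney effect. Its causal interpretation is discussed in [FBSFG18, Mao18]. The test is calibrated under the sharp null $Y_i(1)=Y_i(0)$ for all $i$. A rejection, however, is usually read as evidence against one of the weak nulls

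$$
H_0:\theta=\tfrac12,\qquad H_{\le0}:\theta\le\tfrac12 .
$$

For two independent samples this reading is wrong. Pratt [Pra64] showed that the test can be anticonservative even with equal sample sizes. The variance can then be $3/2$ times its null value, so a two-sided 5% test can have limiting size about 11%. Studentized tests repair the problem asymptotically [FP81, BM00, CR16].

Less is known when the only randomness is the assignment. Equal arms make the randomization test based on the difference in means asymptotically valid for a zero average effect [Din17, WD21]. For binary outcomes, where the Wilcoxon test reduces to Fisher's exact test, this holds in finite samples [SDT26]. Rank tests are exact when no unit benefits from treatment [CDLM23], a hypothesis much smaller than $H_{\le0}$. Rosenbaum [Ros01] obtains exact intervals from the rank-sum distribution, but his target depends on the realized assignment. Recent design-based work on pairwise comparisons and ROC curves [CL26, LY26] develops large-sample theory. To our knowledge, it has remained open whether the Wilcoxon test itself controls its size under $H_0$ in a randomized experiment.

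This note answers the question. The test is asymptotically valid for $H_0$ if and only if the allocation is balanced. With equal arms we also obtain an exact variance bound and finite-sample confidence intervals for $\theta$, for any comparison rule and without restricting the effects. The explanation is that the linear part of the statistic is determined by the scores of a tournament among the units. The sharp null corresponds to the transitive tournament, whose scores are the most dispersed.

## 2 Main Results

In a completely randomized experiment (CRE), a uniformly random set of $n_1$ units is treated and the other $n_0=n-n_1$ are controls. The CRE is *balanced* if $n_1=n_0=m$. We assume $n\ge4$ throughout.

A *comparison rule* is any function $\psi$ of two outcomes with values in $[0,1]$. The outcomes may lie in an arbitrary set. The rule in Section 1 is the *rank rule*. Given a rule, define $\theta$ as above and put

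$$
M_{ij}=\psi\big(Y_i(1),Y_j(0)\big),\qquad W=\sum_{i\neq j}A_i(1-A_j)M_{ij}.
$$

Then $\mathbb EW=n_1n_0\theta$. For win statistics, score a win, tie and loss as $1,\frac12,0$. The net benefit is then $2\theta-1$.

Let $c_i=i-(n+1)/2$, and set

$$
X_0=\sum_{i=1}^nA_ic_i,\qquad \sigma^2=\operatorname{Var}X_0=\frac{n_1n_0(n+1)}{12}.
$$

Under the sharp null without ties, $W-n_1n_0/2$ has the law of $X_0$. This is the tabulated Wilcoxon distribution.

For the rank rule, hold the observed outcomes fixed, draw a fresh assignment, and recompute the statistic as $W^{\rm new}$. The usual $p$-values, with midranks for ties, are

$$
p^+=\mathbb P_{\rm new}(W^{\rm new}\ge W),\qquad p^\pm=\mathbb P_{\rm new}\Big(\big|W^{\rm new}-\tfrac{n_1n_0}2\big|\ge\big|W-\tfrac{n_1n_0}2\big|\Big).
$$

We write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Balanced Experiments.** Our first result says that the sharp null maximizes the variance over all tables, whatever the value of $\theta$.

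**Theorem 1.** *In a balanced CRE, $\operatorname{Var}W\le\sigma^2$ for every comparison rule and every table of potential outcomes.*

This does not conflict with Pratt's result. In the two-sample model the variance also includes the fluctuation of $\theta$ around its population counterpart.

Ties shrink the reference distribution, so the midrank test needs a further argument. Let $f_y$ be the fraction of the $2n$ potential outcomes equal to $y$, and let

$$
\kappa=1-\sum_yf_y^3 .
$$

This quantity is small only if nearly all potential outcomes share one value.

**Theorem 2.** *Fix $\alpha\in(0,1/2)$ and $\eta>0$. There is a constant $C=C(\alpha,\eta)$ such that, in every balanced CRE with the rank rule and $\kappa\ge\eta$,*

$$
\mathbb P(p^+\le\alpha)\le\alpha+Cn^{-1/3}\ \text{ under }H_{\le0},\qquad \mathbb P(p^\pm\le2\alpha)\le2\alpha+Cn^{-1/3}\ \text{ under }H_0 .
$$

The theorem covers continuous and ordinal outcomes with arbitrary heterogeneity of effects. For two-valued outcomes the error term can be dropped, by [SDT26, Theorem 1]. Example 1 shows that it cannot be dropped in general, and that multiplying the $p$-value by a constant does not help.

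**Confidence Intervals.** Exact validity can be restored by enlarging the critical value. For $\alpha\in(0,1)$, the mean of the upper $\alpha$-tail of $X$ is [RU00]

$$
T_\alpha(X)=\min_{t\in\mathbb R}\Big\{t+\frac{\mathbb E(X-t)_+}{\alpha}\Big\}.
$$

Also set

$$
r_n^2=\frac{n^2(n-2)}{32(n-3)}\le\frac{n^2}{16}.
$$

**Theorem 3.** *The following hold in a balanced CRE, for every comparison rule and every table.*

*(a) For $\alpha\in(0,1/2)$, there is a constant $C$ depending only on $\alpha$ such that*
$$
\mathbb P(W-m^2\theta\ge z_\alpha\sigma)\le\alpha+Cn^{-1/3}.
$$
*The same bound holds for $m^2\theta-W$.*

*(b) For every $\alpha\in(0,1)$,*
$$
\mathbb P\Big(W-m^2\theta>T_\alpha(X_0)+r_n\sqrt{\tfrac{1-\alpha}\alpha}\Big)\le\alpha,\qquad
\mathbb P\Big(|W-m^2\theta|>T_\alpha(|X_0|)+\frac{r_n}{\sqrt\alpha}\Big)\le\alpha .
$$

Part (b) gives finite-sample tests of $H_{\le0}$ and $H_0$. It also gives the confidence interval

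$$
\frac W{m^2}\pm\frac{T_\alpha(|X_0|)+r_n/\sqrt\alpha}{m^2}
$$

for $\theta$, which is computed from the Wilcoxon table alone. At 95% confidence its half-width is asymptotically $1.35/\sqrt n$. The asymptotic interval from part (a) has half-width about $1.13/\sqrt n$. No smaller constant is possible for a fixed-width interval centered at $W/m^2$, because the sharp null attains it. For comparison, Hoeffding's inequality [Hoe63] gives $1.92/\sqrt n$ in the two-sample model.

**Unbalanced Experiments.** Every unequal allocation breaks the guarantee.

**Theorem 4.** *Let $n_1/n\to\rho\in(0,1)$ with $\rho\ne1/2$. For the rank rule, there are tables with $\theta=1/2$ and no observed ties such that $\lim_n\mathbb P(p^+\le\alpha)>\alpha$ for every $\alpha\in(0,1/2)$.*

A different weak null can still be tested. Write $Y_{(1)}(a)\le\dots\le Y_{(n)}(a)$ for the sorted potential outcomes under arm $a$, and consider

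$$
H_{\rm dom}:\ Y_{(k)}(1)\le Y_{(k)}(0),\qquad k=1,\dots,n .
$$

This says that treatment improves no quantile of the outcome distribution. It contains the bounded null $Y_i(1)\le Y_i(0)$ of [CDLM23], and it also allows almost every unit to benefit. Let $W_>$ be the statistic for the rule $\mathbf 1\{x>y\}$.

**Theorem 5.** *In any CRE, under $H_{\rm dom}$, every nondecreasing convex function $\varphi$ satisfies*
$$
\mathbb E\,\varphi\big(W_>-n_1n_0/2\big)\le\mathbb E\,\varphi(X_0).
$$
*Consequently $\mathbb P\big(W_>-n_1n_0/2>T_\alpha(X_0)\big)\le\alpha$ for every $\alpha\in(0,1)$.*

## 3 Discussion

In a large balanced experiment, a significant Wilcoxon test supports a conclusion about the Mann–Whitney effect among the enrolled units. Inference about a sampled population still calls for studentization.

Some questions remain. We do not claim that the rate $n^{-1/3}$ is sharp. The exact 95% interval is asymptotically about 19% longer than the interval from Theorem 3(a), and a practical finite-sample interval without this loss would be useful. For general comparison rules, our results use the untied Wilcoxon distribution. They make no claim about the rule's own permutation distribution.

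## A Proofs

The design is balanced except in Section A.3. We split the statistic into a part that changes sign when the arms are exchanged and a part that does not. The first is dominated by the Wilcoxon distribution, and the second is of smaller order.

Let $e_i=2A_i-1$, and define

$$
K_{ij}=M_{ij}-M_{ji},\qquad S_{ij}=M_{ij}+M_{ji}-1,\qquad s_i=\frac12\sum_jK_{ij}.
$$

Since $S_{ij}\pm K_{ij}\in[-1,1]$, we have $|K_{ij}|+|S_{ij}|\le1$. Also $\sum_is_i=0$ and $|s_i|\le n/2$. The pair $\{i,j\}$ contributes

$$
\tfrac14K_{ij}(e_i-e_j)+\tfrac14(1+S_{ij})(1-e_ie_j)
$$

to $W$, and $\sum_{i<j}(1-e_ie_j)=2m^2$ for every assignment. Therefore

$$
W-m^2\theta=L+Q,\qquad L=\sum_iA_is_i,\qquad Q=-\frac14\sum_{i<j}S_{ij}\big(e_ie_j-\mathbb E[e_ie_j]\big).\tag{1}
$$

Exchangeability and $\sum_ie_i=0$ give

$$
\mathbb E[e_1e_2]=-\frac1{n-1},\qquad\mathbb E[e_1e_2e_3e_4]=\frac3{(n-1)(n-3)}.\tag{2}
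$$

In particular, $\operatorname{Var}L=\frac n{4(n-1)}\sum_is_i^2$.

The first step of the next proof is the easy direction of Landau's theorem on tournament scores [Lan53], in Moon's fractional form [Moo63].

**Proposition 1.** *For every convex $\varphi$, $\mathbb E\varphi(L)\le\mathbb E\varphi(X_0)$. Moreover,*
$$
\operatorname{Var}L\le\sigma^2-\frac n{8(n-1)}\sum_{i<j}(1-K_{ij}^2).\tag{3}
$$

*Proof.* For a set $B$ of $k$ units, antisymmetry of $K$ gives

$$
\sum_{i\in B}s_i=\frac12\sum_{i\in B,\ j\notin B}K_{ij}\le\frac{k(n-k)}2 .
$$

The right side is the sum of the $k$ largest entries of $c$. Both vectors sum to zero, so $c$ majorizes $s$. Equivalently [Rad52], $s$ is a convex combination of permutations of $c$. Thus $L$ is a convex combination of random variables with the law of $X_0$, and Jensen's inequality proves the first claim.

For $i<j$, draw independent signs $\tilde K_{ij}$ with means $K_{ij}$, and put $\tilde K_{ji}=-\tilde K_{ij}$. The resulting scores $\tilde s$ are also majorized by $c$. Hence

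$$
\sum_ic_i^2\ \ge\ \mathbb E\sum_i\tilde s_i^2=\sum_is_i^2+\frac12\sum_{i<j}(1-K_{ij}^2).
$$

Multiplying by $n/(4(n-1))$ gives (3). ∎

**Lemma 1.** *We have*
$$
\operatorname{Var}Q\le\frac{n(n-2)}{16(n-1)(n-3)}\sum_{i<j}S_{ij}^2\le r_n^2 .
$$

*Proof.* Project the array $(S_{ij})_{i<j}$ orthogonally onto arrays of the form $x_i+x_j$, and write $S_{ij}=x_i+x_j+S'_{ij}$. The symmetric residual has zero row sums, and

$$
N:=\sum_{i<j}S_{ij}'^2\le\sum_{i<j}S_{ij}^2 .
$$

The additive part does not affect $Q$, because $\sum_{i<j}(x_i+x_j)e_ie_j=-\sum_ix_i$ is constant.

Expand the square of $\sum_{i<j}S'_{ij}e_ie_j$, a variable with mean zero. Since the row sums vanish, the coefficients of identical pairs total $N$, those of pairs sharing one index total $-2N$, and those of disjoint pairs total $N$. By (2), the second moment is

$$
N\Big(1+\frac2{n-1}+\frac3{(n-1)(n-3)}\Big)=\frac{n(n-2)}{(n-1)(n-3)}N .
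$$

This proves the first inequality. The second follows from $|S_{ij}|\le1$. ∎

### A.1 Proofs of the Exact Bounds

*Proof of Theorem 1.* The map $A\mapsto\mathbf 1-A$ preserves the design, negates $L$ and fixes $Q$. So $L$ and $Q$ are uncorrelated. Add (3) to the first bound of Lemma 1. Since $S_{ij}^2\le1-K_{ij}^2$ and $(n-2)/(n-3)\le2$, the sum is at most $\sigma^2$. ∎

*Proof of Theorem 3(b).* Let $I$ take values in $[0,1]$ and have mean $\alpha$. For every $t$ we have $\mathbb E[XI]\le t\alpha+\mathbb E(X-t)_+$. Hence

$$
\mathbb E[XI]\le\alpha\,T_\alpha(X).\tag{4}
$$

Let $x$ be the first threshold in the theorem. Suppose that $E=\{L+Q>x\}$ has probability greater than $\alpha$, and take $I=\alpha\mathbf 1_E/\mathbb P(E)$. Then $\mathbb E[(L+Q)I]>\alpha x$.

On the other hand, (4) and Proposition 1 give $\mathbb E[LI]\le\alpha T_\alpha(X_0)$. Since $\operatorname{Var}I\le\alpha(1-\alpha)$, Lemma 1 gives

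$$
\mathbb E[QI]=\operatorname{Cov}(Q,I)\le r_n\sqrt{\alpha(1-\alpha)} .
$$

These two bounds add to $\alpha x$, a contradiction.

For the two-sided statement, repeat the argument with $|L+Q|\le|L|+|Q|$. The function $u\mapsto(|u|-t)_+$ is convex, so $T_\alpha(|L|)\le T_\alpha(|X_0|)$. Also $\mathbb E[|Q|I]\le r_n\sqrt\alpha$. ∎

### A.2 Proofs for the Classical Test

We use the following consequence of Höglund's Berry–Esseen theorem for simple random sampling [Hög78]. There is an absolute constant $C_0$ such that, if $\sum_ix_i=0$ and $\Lambda=\sum_iA_ix_i$ has variance $\tau^2>0$ in a CRE, then

$$
\sup_z\big|\mathbb P(\Lambda\le z\tau)-\Phi(z)\big|\le C_0\max_i|x_i|/\tau.\tag{5}
$$

Put $\varepsilon=n^{-1/3}$. In this section we may assume that $n$ is large, since small $n$ is covered by increasing the constants.

**Lemma 2.** *Fix $\alpha\in(0,1/2)$, $\eta>0$ and $b\ge0$. If $v>0$ satisfies $v^2\ge\operatorname{Var}L$ and $v^2\ge\eta n^3/48$, then*
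$$
\mathbb P\big(W-m^2\theta\ge(z_\alpha-b\varepsilon)v\big)\le\alpha+C\varepsilon,
$$
*where $C$ depends only on $\alpha,\eta,b$.*

*Proof.* By Lemma 1 and Chebyshev's inequality,

$$
\mathbb P(|Q|>\varepsilon v)\le\frac3{\eta n\varepsilon^2}=\frac{3\varepsilon}\eta .
$$

It remains to bound $\mathbb P(L\ge zv)$, where $z=z_\alpha-(b+1)\varepsilon\ge z_\alpha/2$. Let $\tau^2=\operatorname{Var}L$.

If $\tau^2\le\alpha z_\alpha^2v^2/4$, Chebyshev's inequality bounds this probability by $\alpha$. Otherwise $\tau$ is at least a constant times $n^{3/2}$. Then (5) and $\tau\le v$ give

$$
\mathbb P(L\ge zv)\le1-\Phi(zv/\tau)+O(n^{-1/2})\le1-\Phi(z)+O(n^{-1/2})=\alpha+O(\varepsilon).\qquad∎
$$

*Proof of Theorem 3(a).* Apply Lemma 2 with $v=\sigma$, $\eta=1$ and $b=0$, using (3). For the lower tail, replace $\psi$ by $1-\psi$. ∎

For the midrank test we need a variance bound that accounts for ties. As in [AGL14], we first pass to the rank-preserving coupling of the two marginal distributions.

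**Proposition 2.** *For the rank rule, $\sum_is_i^2\le n^3\kappa/12$.*

*Proof.* Let $y_1<y_2<\cdots$ be the distinct potential outcome values. Let $p_l$ and $q_l$ be the fractions of units with $Y_i(1)=y_l$ and with $Y_i(0)=y_l$, respectively. Denote their cumulative sums by $F_l$ and $G_l$, with $F_0=G_0=0$. Define the intervals

$$
I_l=(F_{l-1},F_l],\qquad J_l=(G_{l-1},G_l],
$$

with midpoints $\bar F_l$ and $\bar G_l$. Put $f_l=(p_l+q_l)/2$ and $d_l=(p_l-q_l)/2$, so that $\kappa=1-\sum_lf_l^3$.

*Reduction to an integral.* If $Y_i(1)=y_l$ and $Y_i(0)=y_{l'}$, then

$$
s_i=\frac n2(\bar G_l+\bar F_{l'}-1).
$$

Define nondecreasing functions on $(0,1]$ by $a=\bar G_l$ on $I_l$ and $b=\bar F_l$ on $J_l$. Since $\sum_is_i=0$, the rearrangement inequality gives

$$
\sum_is_i^2\le\frac{n^3}4\Big(\int_0^1(a+b)^2\,du-1\Big).\tag{6}
$$

Let $\Gamma=\int_0^1(a(u)-u)(b(u)-u)\,du$. Because $\int_0^1u(a+b)\,du=\sum_l(p_l+q_l)\bar F_l\bar G_l$, we have

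$$
\int_0^1(a+b)^2\,du=\sum_l\Big[p_l\bar G_l^2+q_l\bar F_l^2+2(p_l+q_l)\bar F_l\bar G_l\Big]-\frac23+2\Gamma .
$$

The bracket equals the increment of $F^2G+FG^2$ from $l-1$ to $l$, minus $p_lq_l(p_l+q_l)/4$. The increments sum to $2$, so

$$
\int_0^1(a+b)^2\,du=\frac43-\frac12\sum_lf_l(f_l^2-d_l^2)+2\Gamma.\tag{7}
$$

By (6) and (7), it suffices to prove

$$
\Gamma\le\frac1{12}\sum_l(f_l^3-3f_ld_l^2).\tag{8}
$$

*Overlaps.* Let $w_l$ be the length of $I_l\cap J_l$. If $w_l>0$, the midpoint $\mu_l$ of this intersection lies weakly between $\bar F_l$ and $\bar G_l$. The contribution of the intersection to $\Gamma$ is therefore

$$
\frac{w_l^3}{12}+w_l(\mu_l-\bar F_l)(\mu_l-\bar G_l)\le\frac{w_l^3}{12}.
$$

*The remaining set.* Split $I_l\setminus J_l$ into a right piece, where $u>G_l$, and a left piece, where $u\le G_{l-1}$. A point $u$ in the right piece belongs to $J_{l'}$ for some $l'>l$. Hence $a(u)\le G_l<u\le F_l\le b(u)$, and

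$$
(a(u)-u)(b(u)-u)\le-(u-G_l)(F_l-u).
$$

A right piece of length $r$ thus contributes at most $-r^3/6$ to $\Gamma$. The same holds for left pieces. By symmetry, it also holds for the two pieces of $J_l\setminus I_l$.

The pieces of the sets $I_l\setminus J_l$ partition the complement of $\bigcup_l(I_l\cap J_l)$, and so do the pieces of the sets $J_l\setminus I_l$. Average the two resulting bounds.

For each $l$, at most one of the two right pieces is nonempty, as determined by the sign of $F_l-G_l$. Likewise at most one left piece is nonempty. The total length of the pieces is $2g_l$, where $g_l=f_l-w_l$. By convexity, their cubed lengths sum to at least $2g_l^3$. Consequently

$$
\Gamma\le\frac1{12}\sum_l(w_l^3-2g_l^3).
$$

Finally, $|d_l|\le g_l$ and $f_l=w_l+g_l$, so

$$
f_l^3-3f_ld_l^2\ \ge\ f_l^3-3f_lg_l^2=w_l^3+3w_l^2g_l-2g_l^3\ \ge\ w_l^3-2g_l^3 .
$$

This proves (8). ∎

*Proof of Theorem 2.* Let $\hat f_y$ be the fraction of observed outcomes equal to $y$, and put

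$$
\hat\kappa=1-\sum_y\hat f_y^3,\qquad v^2=\frac{n^4\kappa}{48(n-1)},\qquad\hat v^2=\frac{n^4\hat\kappa}{48(n-1)}.
$$

Proposition 2 gives $\operatorname{Var}L\le v^2$. Given the data, $W^{\rm new}-m^2/2$ is the sum of the centered midranks in the new treated set. By the usual tie correction, its variance is $\hat v^2$.

We first compare $\hat\kappa$ with $\kappa$. We have

$$
\hat f_y-f_y=\frac1{2n}\sum_ie_i\big(\mathbf 1\{Y_i(1)=y\}-\mathbf 1\{Y_i(0)=y\}\big),
$$

so (2) gives $\mathbb E\|\hat f-f\|_2^2\le1/(2(n-1))$. The map $f\mapsto\sum_yf_y^3$ is $3$-Lipschitz in Euclidean norm on the probability simplex. Chebyshev's inequality then yields

$$
\mathbb P(|\hat\kappa-\kappa|>\varepsilon)=O(\varepsilon).
$$

Suppose that $|\hat\kappa-\kappa|\le\varepsilon$ and $p^+\le\alpha$. Then $\hat v\ge(1-\varepsilon/\eta)v$. Applying (5) to the reference distribution gives

$$
W-m^2/2\ge\big(z_\alpha-O(n^{-1/2})\big)\hat v .
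$$

Under $H_{\le0}$, it follows that $W-m^2\theta\ge(z_\alpha-b\varepsilon)v$ for a constant $b=b(\alpha,\eta)$. Lemma 2 proves the one-sided claim.

The reference distribution is symmetric about $m^2/2$. So $p^\pm\le2\alpha$ implies that $p^+\le\alpha$ holds for the original outcomes or for their negatives. Negation preserves $H_0$ and $\kappa$, and a union bound completes the proof. ∎

### A.3 Proofs for Unbalanced Experiments

*Proof of Theorem 4.* Take $Y_i(0)=c_i$ and $Y_i(1)=\lambda c_i$, with $\lambda>0$ irrational. There are no observed ties. For $i\ne j$, the reflection $i\mapsto n+1-i$ replaces $M_{ij}$ by $1-M_{ij}$, so $\theta=1/2$.

Let $\rho_n=n_1/n$ and $\xi_i=A_i-\rho_n$. Then

$$
W=\rho_n(1-\rho_n)\frac{n(n-1)}2+\sum_i\xi_i\ell_i-\sum_{i\ne j}M_{ij}\xi_i\xi_j,
$$

where

$$
\ell_i=(1-\rho_n)\sum_{j\ne i}M_{ij}-\rho_n\sum_{j\ne i}M_{ji}.
$$

Exchangeability and $\sum_i\xi_i=0$ give $\mathbb E[\xi_1^2\xi_2\xi_3]=O(n^{-1})$ and $\mathbb E[\xi_1\xi_2\xi_3\xi_4]=O(n^{-2})$. The quadratic term therefore has second moment $O(n^2)$, and

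$$
W-n_1n_0/2=\sum_i\xi_i\ell_i+O_P(n).
$$

Write $[t]$ for $t$ clipped to $[-1/2,1/2]$. Uniformly in $i$, and up to a constant not depending on $i$,

$$
\ell_i/n=(1-\rho)[\lambda c_i/n]+\rho[c_i/(\lambda n)]+o(1).
$$

By (5), $(W-n_1n_0/2)/\sigma$ converges in law to $N(0,12V(\lambda))$, where

$$
V(\lambda)=\int_{-1/2}^{1/2}\big((1-\rho)[\lambda t]+\rho[t/\lambda]\big)^2\,dt .
$$

We have $V(1)=1/12$. Dominated convergence gives $V'(1)=(1-2\rho)/6\ne0$. Choose an irrational $\lambda$ near $1$ with $V(\lambda)>1/12$. The reference law of $X_0/\sigma$ converges to $N(0,1)$, so the limiting size is

$$
1-\Phi\big(z_\alpha/\sqrt{12V(\lambda)}\big)>\alpha .\qquad∎
$$

*Proof of Theorem 5.* Label the units so that $Y_1(0)\le\dots\le Y_n(0)$. Let $\pi(i)$ be the rank of $Y_i(1)$ among the treated potential outcomes, with ties broken arbitrarily. Under $H_{\rm dom}$ we have $Y_i(1)\le Y_{\pi(i)}(0)$. So $Y_i(1)>Y_j(0)$ implies $\pi(i)>j$, and

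$$
W_>\le W_\pi:=\sum_{i,j}A_i(1-A_j)\mathbf 1\{\pi(i)>j\}.
$$

For the identity permutation, $W_{\rm id}=n_1n_0/2+X_0$. We move from $\pi$ to the identity by transpositions, none of which decreases $\mathbb E\varphi(W_\pi)$ for nondecreasing convex $\varphi$.

Let $k$ be the smallest index not fixed by $\pi$. Then $a=\pi(k)>k$ and $b=\pi^{-1}(k)>k$. Define $\pi'$ by $\pi'(k)=k$, $\pi'(b)=a$, and $\pi'=\pi$ elsewhere. If $A_k=A_b$, then $W_{\pi'}=W_\pi$.

Group the other assignments into pairs that differ only by exchanging $A_k$ and $A_b$. Fix one such pair. Among units $k$ and $b$, let $t$ be the rank assigned to the treated one by the permutation, and let $j$ be the index of the control. The statistic has the form

$$
w(t,j)=g_1(t)+g_0(j)+\mathbf 1\{t>j\},
$$

where $g_1$ is nondecreasing and $g_0$ is nonincreasing. Both functions depend only on the other $n-2$ units.

The two values of $W_\pi$ are $w(a,b)$ and $w(k,k)$. The two values of $W_{\pi'}$ are $w(a,k)$ and $w(k,b)$. Monotonicity gives $w(a,k)\ge\max\{w(a,b),w(k,k)\}$, and

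$$
w(a,k)+w(k,b)-w(a,b)-w(k,k)=1-\mathbf 1\{a>b\}\ge0 .
$$

Thus the new pair has maximum and sum at least as large as the old pair. It follows that

$$
\varphi(w(a,k))+\varphi(w(k,b))\ge\varphi(w(a,b))+\varphi(w(k,k)).
$$

Summing over pairs gives $\mathbb E\varphi(W_{\pi'})\ge\mathbb E\varphi(W_\pi)$. Since $\pi'$ fixes $1,\dots,k$, iteration reaches the identity. This proves the first claim.

Let $X=W_>-n_1n_0/2$. The first claim gives $T_\alpha(X)\le T_\alpha(X_0)$. If $E=\{X>T_\alpha(X_0)\}$ had probability greater than $\alpha$, then $I=\alpha\mathbf 1_E/\mathbb P(E)$ would violate (4). ∎

### A.4 Failure of Exact Validity

**Example 1.** Consider a balanced CRE with $n=2g+2k$ units. Let $(Y_i(1),Y_i(0))$ equal $(1,2)$ for $g$ units, $(1,0)$ for $2k$ units, and $(-1,0)$ for the remaining $g$ units. For the rank rule,

$$
\theta=\frac{(g+2k)^2-2k}{n(n-1)}.
$$

There are $\binom{2k}k$ assignments that treat all units of the first type and none of the third. Under each of them, all treated outcomes are $1$ and all control outcomes are $0$, so $p^+=1/\binom nm$. At the level $\alpha=1/\binom nm$, the rejection probability is therefore at least $\binom{2k}k\alpha$.

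With $g=2$ and $k=1$, we get $n=6$ and $\theta=7/15<1/2$. The 5% test then rejects with probability at least 10%.

With $g=3j$ and $k=2j$, we have $\theta\le1/2$ for every $j\ge1$, and the inflation factor $\binom{4j}{2j}$ is unbounded. Hence no fixed multiple of $p^+$ is a valid $p$-value for $H_{\le0}$ at all sample sizes and levels.
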